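\documentclass[a4paper,12pt]{article}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Shearer's bound for Max-Bisections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hou, Lin and Zeng proved that every $C_{2k}$-free graph with $m$ edges and minimum degree at least $k$ has a bisection of size $m/2+\Omega(m^{(2k+1)/(2k+2)})$. They asked whether Shearer's stronger bound, in terms of the degree sequence, holds once the minimum degree is large. We show that minimum degree $k$ already gives a bisection of size at least $m/2+c\sum_v\min\{\sqrt{d(v)},d(v)/k\}$, where $c>0$ is an absolute constant. Up to the value of $c$, this is best possible for every $k$ and every order of magnitude of the degrees.

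The proof rests on a bound for all graphs with sparse neighborhoods, with no condition on the degrees, in which complete bipartite graphs are the only obstruction. It also yields Shearer's bound and the optimal exponents $5/6$ and $4/5$ for bisections of $K_{2,t}$-free and $K_{3,t}$-free graphs. In contrast, we show that Shearer's bound fails for bisections of $K_{4,100}$-free graphs, however large the minimum degree is.
\end{abstract}

\section{Introduction}
\subsection{Max-Cuts}
A \emph{cut} of a graph $G$ is a partition of its vertex set into two parts, and its \emph{size} is the number of edges between the parts. A \emph{bisection} is a cut whose parts differ in order by at most one. Throughout, $G$ has $n$ vertices, $m$ edges and maximum degree $\Delta$, and $d(v)$ is the degree of a vertex $v$.

Edwards \cite{Ed} showed that there is always a cut of size $m/2+\Omega(\sqrt m)$. Much more is true if $G$ is \emph{$H$-free}, that is, contains no copy of a fixed graph $H$. Shearer \cite{Sh} proved that a triangle-free graph has a cut of size at least
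\begin{equation}\label{eq:shearer}
\frac m2+\Omega\Big(\sum_{v}\sqrt{d(v)}\Big),
\end{equation}
and Alon \cite{Al} used this to obtain the optimal bound $m/2+\Omega(m^{4/5})$ for such graphs. Alon, Krivelevich and Sudakov \cite{AKS} extended \emph{Shearer's bound} \eqref{eq:shearer} to graphs with sparse neighborhoods and deduced the following.

\begin{theorem}[Alon, Krivelevich and Sudakov \cite{AKS}]\label{thm:AKS}
For fixed $k\ge2$, every $C_{2k}$-free graph has a cut of size $m/2+\Omega(m^{(2k+1)/(2k+2)})$, and the exponent is optimal for $k\in\{2,3,5\}$.
\end{theorem}

They also showed that the optimal exponents for $K_{2,t}$ ($t\ge2$) and $K_{3,t}$ ($t\ge3$) are $5/6$ and $4/5$. Glock, Janzer and Sudakov \cite{GJS} showed that the optimal exponent for an odd cycle $C_r$ is $(r+1)/(r+2)$.

\subsection{Max-Bisections of $C_{2k}$-free graphs}
Bollob\'as and Scott \cite{BS} asked how large a bisection can be guaranteed. We write $m/2+b(G)$ for the largest size of a bisection of $G$. Since $b(K_{a,n-a})=O(a^2)$, bounds for cuts do not carry over without a further hypothesis. Following work of Fan, Hou and Yu \cite{FHY}, Lin and Zeng \cite{LZ}, and Hou, Wu and Zhong \cite{HWZ}, the analogue of Theorem \ref{thm:AKS} was obtained in \cite{HLZ}.

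\begin{theorem}[Hou, Lin and Zeng \cite{HLZ}]\label{thm:HLZ}
For fixed $k\ge2$, every $C_{2k}$-free graph $G$ with minimum degree at least $k$ satisfies $b(G)=\Omega(m^{(2k+1)/(2k+2)})$.
\end{theorem}

Less is known about Shearer's bound itself. It holds for bisections of $\{C_4,C_6\}$-free graphs that have a perfect matching \cite{LZ}, or are connected with minimum degree at least two \cite{HWZ}. The following was left open in \cite{HLZ}, with emphasis on the case $k=2$.

\begin{problem}[Hou, Lin and Zeng \cite{HLZ}]\label{prob}
Do $C_{2k}$-free graphs of large minimum degree have bisections that meet Shearer's bound?
\end{problem}

Our main theorem answers this under the weakest possible degree condition, and it determines the dependence on $k$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for every $k\ge2$, every $C_{2k}$-free graph $G$ with minimum degree at least $k$ satisfies
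\[
b(G)\ge c\sum_{v}\min\Big\{\sqrt{d(v)},\frac{d(v)}k\Big\}\ge\frac{c}{\sqrt k}\sum_v\sqrt{d(v)}.
\]
Conversely, for all integers $d\ge k\ge2$ there are arbitrarily large $C_{2k}$-free regular graphs, of degree between $d$ and $2d$, in which every cut has size at most $m/2+O(n\min\{\sqrt d,d/k\})$. The implied constant is absolute.
\end{theorem}

The graph $K_{k-1,n-k+1}$ shows that the degree condition cannot be lowered. Theorem \ref{thm:main} implies Theorem \ref{thm:HLZ}; see Section \ref{sec:even}.

\subsection{Max-Bisections of graphs with sparse neighborhoods}
The main tool in \cite{HLZ} states that if each neighborhood $N(v)$ spans at most $Cd(v)^{3/2}$ edges, then
\begin{equation}\label{eq:HLZ}
b(G)\ge c(C)\sum_v\sqrt{d(v)}-2m\sqrt{\Delta/n}.
\end{equation}
We show that the last term can be deleted whenever $\Delta\le4n/5$. (For larger $\Delta$, that term exceeds $m$.)

Call a function $f$ on the nonnegative integers \emph{admissible} if $f(0)=0$ and, on the positive integers, $1\le f(x)\le\sqrt x$, $f(x)$ is nondecreasing and $f(x)/x$ is nonincreasing. The main example is $f(x)=\max\{1,\sqrt x/C\}$ for $x\ge 1$, where $C\ge1$.

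\begin{theorem}\label{thm:small}
There is an absolute constant $c>0$ with the following property. Let $f$ be admissible, and suppose that $N(v)$ spans at most $d(v)^2/f(d(v))$ edges for every non-isolated vertex $v$ of $G$. If $\Delta\le4n/5$, then $b(G)\ge c\sum_vf(d(v))$.
\end{theorem}

For cuts and $f(x)$ of order $x^\tau$, this is due to Deng, Hou, Lin and Zeng \cite{DHLZ}. To remove the condition on $\Delta$, we use a hereditary hypothesis, as in \cite{AKS}. Say that $G$ is \emph{$f$-sparse} if every set of $x\ge1$ vertices with a common neighbor spans at most $x^2/f(x)$ edges.

\begin{theorem}\label{thm:general}
There is an absolute constant $c>0$ with the following property. Let $f$ be admissible, let $G$ be $f$-sparse, and let $S=\{v:d(v)\ge3n/4\}$. Then
\[
b(G)\ge c\Big(|S|f(|S|)+\sum_{v\notin S}f\big(|N(v)\triangle S|\big)\Big)
\quad\text{and}\quad
b(G)\ge c\Big(1-\frac\Delta n\Big)\sum_vf(d(v)).
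\]
\end{theorem}

Thus Shearer's bound holds for bisections once the degree of a vertex is replaced by the number of errors at that vertex, relative to the complete bipartite graph between $S$ and its complement.

\subsection{Other forbidden subgraphs}
Hou and Wu \cite{HW} proved that $b(G)=\Omega(n)$ for $K_{s,t}$-free graphs with minimum degree at least $s$. Extending Theorem \ref{thm:HLZ} to these graphs was also proposed in \cite{HLZ}.

\begin{theorem}\label{thm:Kst}
Fix $t\ge s\ge2$ and let $\tau=\min\{1/2,1/(s-1)\}$. Every $K_{s,t}$-free graph $G$ with minimum degree at least $s$ satisfies $b(G)=\Omega(\sum_vd(v)^\tau)$. Consequently $b(G)=\Omega(m^{5/6})$ if $s=2$, and $b(G)=\Omega(m^{(s+1)/(2s-1)})$ if $s\ge3$.
\end{theorem}

For $s\in\{2,3\}$ this is Shearer's bound, and the exponents $5/6$ and $4/5$ are optimal by the examples in \cite{AKS}. For $s\ge4$ the exponent equals the one obtained for cuts in \cite{DHLZ}. The next result shows that Shearer's bound does stop at $s=3$.

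\begin{theorem}\label{thm:counter}
For arbitrarily large $d$, there is a $K_{4,100}$-free graph $G$ with minimum degree at least $d$ and $\Delta\le n/2$ such that $b(G)=O(nd^{8/17})$.
\end{theorem}

Finally, Theorem \ref{thm:general} applies when the forbidden graph is not bipartite. Let $m^*(G)$ be the least number of edge additions and deletions that turn $G$ into a complete bipartite graph on $V(G)$, where one side may be empty.

\begin{theorem}\label{thm:odd}
Let $H$ be a fixed graph with a vertex $w$ such that $(H-w)$-free graphs on $x$ vertices have $O(x^{3/2})$ edges. Then every $H$-free graph $G$ satisfies $b(G)=\Omega(m^*(G)^{4/5})$. The exponent is optimal whenever $H$ is not bipartite.
\end{theorem}

So the bisection exponent is $4/5$ for every odd cycle, although the cut exponent grows with its length.

\section{Preliminaries}\label{sec:prelim}
Let $V=V(G)$ and let $A$ be the adjacency matrix of $G$. We write $e(U)$ for the number of edges inside $U\subseteq V$, and $d(u,v)=|N(u)\cap N(v)|$. The notation $X\lesssim Y$ means $X\le CY$ for a constant $C$, which is absolute unless stated otherwise. An admissible function satisfies
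\begin{equation}\label{eq:adm}
f(y)\le\max\{1,y/x\}f(x),\qquad f(x+y)\le f(x)+f(y)\qquad(x\ge1,\ y\ge0),
\end{equation}
and $x^2/f(x)$ is nondecreasing. For every function $g$ on $V$ we have
\begin{equation}\label{eq:tri}
\sum_{uv\in E(G)}d(u,v)\big(g(u)+g(v)\big)=2\sum_vg(v)\,e(N(v)).
\end{equation}

We use three classical estimates for graphs on $x$ vertices. Such a graph has at most $100kx^{1+1/k}$ edges if it is $C_{2k}$-free \cite{BoS}, at most $(\ell-2)x/2$ edges if it has no path on $\ell$ vertices \cite{EG}, and $O_{s,t}(x^{2-1/s})$ edges if it is $K_{s,t}$-free with $1\le s\le t$ \cite{KST}.

The \emph{degeneracy} $D$ of $G$ is the largest minimum degree of a subgraph. Orienting the edges so that all out-degrees $d^+(v)$ are at most $D$, we see that
\begin{equation}\label{eq:degen}
m=\sum_vd^+(v)\le D^{1-\tau}\sum_vd(v)^\tau\qquad(0<\tau<1).
\end{equation}

A \emph{$(j,r)$-geometry} is a bipartite graph between \emph{points} of degree $j$ and \emph{lines} of degree $r$. Finite geometries of arbitrarily large girth exist for all $j$ and $r$ \cite{FLSUW}. We identify a line with its set of points. Two points are \emph{collinear} if they lie on a common line. If the girth exceeds $2\ell$, then every cycle of length at most $\ell$ in the collinearity graph lies within one line.

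Put $Q(x,y)=x^{\mathsf T}Ay$ and $Q(x)=Q(x,x)$. Call $x\in\mathbb R^V$ \emph{balanced} if $\sum_vx_v=0$, and define
\[
\beta=\beta(G)=\max\{-Q(x):\ x\in[-1,1]^V\text{ is balanced}\}.
\]
Clearly $\beta(G[U])\le\beta(G)$ for all $U\subseteq V$. By homogeneity, every random balanced vector $Y$ satisfies
\begin{equation}\label{eq:homog}
-\E Q(Y)\le\beta\,\E\|Y\|_\infty^2 .
\end{equation}
All our lower bounds are proved for $\beta$. This suffices by the next lemma, an instance of pipage rounding \cite{AS}.

\begin{lemma}\label{lem:round}
Every graph satisfies $b(G)\ge\beta/4$.
\end{lemma}
\begin{proof}
Take a maximizer $x$ with as many coordinates in $\{\pm1\}$ as possible. For $u\ne v$, the function $t\mapsto-Q(x+t\one_u-t\one_v)$ is convex. Hence at most one coordinate of $x$ lies in $(-1,1)$, and such a coordinate is $0$ because $x$ is balanced. Since $Q$ is affine in each coordinate, we can change it to $1$ or $-1$ without increasing $Q$. The resulting vector $x'$ defines a bisection of size $m/2-Q(x')/4$.
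\end{proof}

\begin{lemma}\label{lem:twins}
If $G$ has a matching with $\nu$ edges, then $\beta\ge2\nu$. If $\omega$ is the largest number of vertices with the same neighborhood, then $n-\omega\le5\beta$.
\end{lemma}
\begin{proof}
Give the two ends of each matching edge opposite random signs, independently for different edges, and give all other vertices the value $0$. Then $-\E Q=2\nu$, which proves the first statement.

Now let $P$ be the vertex set of a maximal matching. Then $|P|\le\beta$, and $I=V\setminus P$ is independent. We may assume $|I|>|P|$. Let $\xi$ consist of independent uniform signs on $P$ and zeros elsewhere. Put $h=A\xi$ and $\mu=|I|^{-1}\sum_u\xi_u$. Let $y$ be supported on $I$, with $y_v=|I|^{-1}\sum_{w\in I}\operatorname{sgn}(h_v-h_w)$. The vector $Y=\xi-\mu\one_I-y$ is balanced, $\|Y\|_\infty\le2$, and
\[
-Q(Y)=-Q(\xi)+2\mu Q(\xi,\one_I)+\frac1{|I|}\sum_{v,w\in I}|h_v-h_w|.
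\]
The first term has mean $0$ and the second has nonnegative mean. Also $\E|h_v-h_w|\ge1$ whenever $N(v)\ne N(w)$. Hence $|I|-\omega\le4\beta$ by \eqref{eq:homog}.
\end{proof}

The last lemma of this section gains from vertices that have different neighborhoods in a small set $T$. For $L\ge1$, put $\phi_L(z)=\min\{|z|,z^2/L\}$.

\begin{lemma}\label{lem:response}
Let $T,U\subseteq V$ with $U\neq\emptyset$, and let $L\ge\max\{1,\Delta(G[U])\}$. If $\xi\in[-1,1]^V$ is supported on $T$ and $h=A\xi$, then
\[
\Gamma:=\frac1{2|U|}\sum_{v,w\in U}\phi_L(h_v-h_w)\lesssim\beta+|T|^2+L|T|.
\]
\end{lemma}
\begin{proof}
Since $|h_v-h_w|\le|T|$, we may assume $|T|\le|U|$. Let $\psi(z)$ be the truncation of $z/L$ to $[-1,1]$, so that $z\psi(z)=\phi_L(z)\ge L\psi(z)^2$. Let $y$ be supported on $U$, with $y_v=|U|^{-1}\sum_{w\in U}\psi(h_v-h_w)$. As $\psi$ is odd, $y$ is balanced and $Q(\xi,y)=\Gamma$. By the Cauchy--Schwarz inequality, $L\|y\|_2^2\le2\Gamma$.

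Put $\mu=|U|^{-1}\sum_u\xi_u$ and $y'=\mu\one_U+y/2$. Then $|\mu|\le|T|/|U|\le1$ and
\[
Q(y')\le L\|y'\|_2^2=L\mu^2|U|+L\|y\|_2^2/4\le L|T|+\Gamma/2.
\]
The vector $x=\xi-y'$ is balanced, $\|x\|_\infty\le5/2$, and
\[
-Q(x)=-Q(\xi)+2\mu Q(\xi,\one_U)+\Gamma-Q(y')\ge\Gamma/2-3|T|^2-L|T|.\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thm:small} and \ref{thm:general}}
\subsection{Balancing by projection}
The error term in \eqref{eq:HLZ} pays for moving vertices after a random cut has been chosen. We instead project the imbalance out of each coordinate. If all correlations are nonnegative, this can only decrease the mean of $Q$. Conditioning is used for a related purpose in approximation algorithms for Max-Bisection \cite{RT}.

\begin{lemma}\label{lem:project}
Let $X$ be a random vector in $[-1,1]^V$ such that $\sigma=\sum_vX_v$ has $\E\sigma^2>0$. Put $Z=\sigma/\sqrt{\E\sigma^2}$, $\zeta_v=\E[X_vZ]$ and $X^\circ=X-Z\zeta$. Then $X^\circ$ is balanced, $\|X^\circ\|_\infty\le1+|Z|$, and
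\[
\E Q(X^\circ)=\E Q(X)-Q(\zeta).
\]
In particular $4\beta\ge Q(\zeta)-\E Q(X)$. If $\E[X_uX_v]\ge0$ for all $u,v$, then $\zeta_v\ge0$ for all $v$.
\end{lemma}
\begin{proof}
We have $\sum_v\zeta_v=\sqrt{\E\sigma^2}$, $|\zeta_v|\le1$ and $\E[X_u^\circ X_v^\circ]=\E[X_uX_v]-\zeta_u\zeta_v$. Since $\E(1+|Z|)^2\le4$, the inequality follows from \eqref{eq:homog}. Finally, $\zeta_v=\sum_u\E[X_uX_v]/\sqrt{\E\sigma^2}$.
\end{proof}

Our first application adapts Alon's idea \cite{Al} of covering a graph by random neighborhoods. The correlations are computed as in min-wise hashing \cite{Br}.

\begin{lemma}\label{lem:core}
If $G$ has minimum degree $D\ge1$, then
\[
\beta\ge2^{-14}D^2-\frac12\sum_v\frac{e(N(v))}{d(v)}.
\]
\end{lemma}
\begin{proof}
Partition each neighborhood into \emph{pieces} of size between $D$ and $2D$, regarding pieces of different neighborhoods as distinct. Each vertex $v$ lies in $d(v)$ pieces. Let $p(u,v)\le d(u,v)$ be the number of pieces containing both $u$ and $v$. Order the pieces uniformly at random and give them independent uniform signs. Let $X_v$ be the sign of the first piece containing $v$. Then
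\[
M_{uv}:=\E[X_uX_v]=\frac{p(u,v)}{d(u)+d(v)-p(u,v)}.
\]
This lies between $p(u,v)/(2\max\{d(u),d(v)\})$ and $p(u,v)/\max\{d(u),d(v)\}$. Hence $0<\E\sigma^2=\sum_{u,v}M_{uv}\le2Dn$, and \eqref{eq:tri} gives $\E Q(X)\le2\sum_ve(N(v))/d(v)$.

Sort each piece by increasing degree, and call a vertex \emph{early} in it if its position is at most $D/8$. At most $m/4$ of the $2m$ incidences between vertices and pieces are early. Call $v$ \emph{good} if it is early in at most half of its pieces. The other vertices have degree sum at most $m/2$, so at least $m/2\ge Dn/4$ edges have two good ends. For good $v$,
\[
\sum_uM_{uv}\ge\frac1{2d(v)}\sum_{u:\,d(u)\le d(v)}p(u,v)\ge\frac1{2d(v)}\cdot\frac{d(v)}2\cdot\frac D8=\frac D{32}.
\]
As all $\zeta_v$ are nonnegative, $Q(\zeta)\ge2\cdot\frac{Dn}4\cdot\frac{(D/32)^2}{2Dn}=2^{-12}D^2$. Now apply Lemma \ref{lem:project}.
\end{proof}

\begin{corollary}\label{cor:dense}
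For each $\alpha\in(0,1)$ there is $K\ge100$ such that the following holds for all $1\le\lambda\le N$. Suppose that $G$ has an induced subgraph with at most $N$ vertices, at least $\alpha N^2$ edges and at most $N^3/\lambda$ triangles. Then $\beta\ge N\lambda/K$, and $\beta\ge N^2/K$ if $\lambda\ge K$.
\end{corollary}
\begin{proof}
Pass to a further induced subgraph of minimum degree $D\ge\alpha N$. It has a matching with at least $D/2$ edges, so $\beta\ge\alpha N$. Lemma \ref{lem:core} gives $\beta\ge2^{-14}\alpha^2N^2-3N^2/(2\alpha\lambda)$. Use the second bound when $\lambda\ge2^{16}\alpha^{-3}$ and the first otherwise.
\end{proof}

\subsection{Proof of Theorem \ref{thm:small}}
For $U\subseteq V$ put $W(U)=\sum_{v\in U}f(d(v))$, and let $W=W(V)$. We show that $W\lesssim\beta$. Fix $\eps=10^{-5}$ and assume $m\ge1$. The graph has at most $n^3/f(n)$ triangles. If $m\ge\eps^4n^2/8$, then Corollary \ref{cor:dense} gives $\beta\gtrsim nf(n)\ge W$. So assume that $m<\eps^4n^2/8$.

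Let $R$ be the set of non-isolated vertices $v$ such that at least $d(v)/4$ vertices of $G$ have degree at least $d(v)$.

\begin{claim}\label{cl:R}
Every vertex of $R$ has degree at most $\eps^2n$. At most $\eps^2n$ non-isolated vertices lie outside $R$. Moreover, $W(R)\ge W/4$.
\end{claim}
\begin{proof}
If $v\in R$, then $d(v)^2/4\le2m$, which gives the first assertion. If $r$ non-isolated vertices lie outside $R$, then the least of their degrees exceeds $4r$. Hence $4r^2\le2m$, which gives the second.

For non-isolated $v$, put $g(v)=f(d(v))/d(v)$, and let $d'(v)$ count the neighbors of $v$ of degree at least $d(v)$. On each edge, $g$ is largest at an end of least degree. Also $d'(v)<d(v)/4$ outside $R$. Thus
\[
W=\sum_{uv\in E(G)}\big(g(u)+g(v)\big)\le2\sum_vg(v)d'(v)\le2W(R)+W/2.\qedhere
\]
\end{proof}

We now apply Lemma \ref{lem:project} to a rule in which each vertex reacts against the signs of its neighbors. Rules of this kind go back to \cite{Sh,CKL}, and the weights are those of \cite{DHLZ}.

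\begin{claim}\label{cl:twin}
Either $W\lesssim\beta$, or there is $U\subseteq R$ such that $W(U)\ge0.99W(R)$ and $d(u,v)\ge0.99\sqrt{d(u)d(v)}$ for all $u,v\in U$.
\end{claim}
\begin{proof}
Let $\xi$ be uniform in $\{\pm1\}^V$. In this proof, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the $L^2$ inner product and norm of random variables. For $v\in R$, let $\ell_v=(A\xi)_v/\sqrt{d(v)}$, and let $\eta_v$ be the truncation of $\ell_v$ to $[-1/\eps,1/\eps]$. We have $\|\ell_v\|=1$, $\E\ell_v^4\le3$ and $|\ell_v-\eta_v|\le\eps\ell_v^2/4$. Hence $\|\ell_v-\eta_v\|\le\eps$.

Condition on the sum of the signs in $N(u)\cap N(v)$. Then $\eta_u$ and $\eta_v$ are independent. Their conditional means are odd nondecreasing functions of this sum, with Lipschitz constants $d(u)^{-1/2}$ and $d(v)^{-1/2}$. Therefore
\begin{equation}\label{eq:corr}
0\le\langle\eta_u,\eta_v\rangle\le\frac{d(u,v)}{\sqrt{d(u)d(v)}}=\langle\ell_u,\ell_v\rangle.
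\end{equation}
Put $X_v=\eps f(d(v))\eta_v/\sqrt{d(v)}$ for $v\in R$, and $X_v=0$ otherwise. Then $X\in[-1,1]^V$ and $\E\sigma^2>0$. Take $Z$ and $X^\circ$ from Lemma \ref{lem:project}. For a random variable $\eta$, write $\eta^\circ=\eta-\langle\eta,Z\rangle Z$. By \eqref{eq:corr} we have $Q(\zeta)\ge0$. Using \eqref{eq:tri} with $g$ as in Claim \ref{cl:R},
\[
\E Q(X^\circ)\le\E Q(X)\le2\eps^2\!\!\sum_{uv\in E(G[R])}\!\!d(u,v)g(u)g(v)\le2\eps^2\sum_{v\in R}g(v)^2e(N(v))\le2\eps^2W(R).
\]

Let $\bar\xi=n^{-1}\sum_v\xi_v$ and $\xi'=\xi-\bar\xi\one_V$. Then $\xi'$ is balanced and $\E Q(\xi')=-2m/n\le0$. For $v\in R$ we have $\langle\eta_v^\circ,\ell_v\rangle=\langle\eta_v,\ell_v^\circ\rangle\ge\|\ell_v^\circ\|^2-\eps$. Also $\sqrt{d(v)}\,\|\bar\xi\|=\sqrt{d(v)/n}\le\eps$ and $\|\eta_v^\circ\|\le1$. Thus
\[
\E Q(\xi',X^\circ)=\eps\sum_{v\in R}f(d(v))\big\langle\eta_v^\circ,\ \ell_v-\sqrt{d(v)}\,\bar\xi\big\rangle\ge\eps\sum_{v\in R}f(d(v))\big(\|\ell_v^\circ\|^2-2\eps\big).
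\]
The vector $Y=\xi'-X^\circ$ is balanced and $\|Y\|_\infty\le3+|Z|$. So \eqref{eq:homog} gives
\[
16\beta\ge2\eps\sum_{v\in R}f(d(v))\big(\|\ell_v^\circ\|^2-3\eps\big).
\]
Either $\beta\ge\eps^2W(R)/8\gtrsim W$, or $\sum_{v\in R}f(d(v))\|\ell_v^\circ\|^2\le4\eps W(R)$. In the latter case let $U=\{v\in R:\|\ell_v^\circ\|^2\le400\eps\}$. Then $W(U)\ge0.99W(R)$ by Markov's inequality. For $u,v\in U$,
\[
|\langle\ell_u,\ell_v\rangle|\ge|\langle\ell_u,Z\rangle\langle\ell_v,Z\rangle|-\|\ell_u^\circ\|\|\ell_v^\circ\|\ge1-800\eps\ge0.99,
\]
and \eqref{eq:corr} completes the proof.
\end{proof}

We may assume that the second alternative holds. Fix $v_0\in U$, and put $T=N(v_0)$ and $a=|T|$. Since $d(v,v_0)\le\min\{d(v),a\}$, every $v\in U$ satisfies
\[
0.98a\le|N(v)\cap T|\le d(v)\le1.03a.
\]
Hence $W(R)\le1.05|U|f(a)$ and $W\le5|U|f(a)$. On the other hand, $v_0\in R$ implies $W\ge af(a)/4$. So $|U|\ge a/20$.

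Take $U_0\subseteq U$ with $|U_0|=\lceil a/20\rceil$. The graph $G[T\cup U_0]$ has at most $2a$ vertices and at least $a^2/50$ edges. It has at most $a\,e(T)\le a^3/f(a)$ triangles inside $T$, and at most $4a^3/f(a)$ triangles that meet $U_0$. By Corollary \ref{cor:dense},
\begin{equation}\label{eq:afa}
af(a)\lesssim\beta.
\end{equation}

Since $\Delta\le4n/5$, we have $\sum_v|N(v)\cap T|\le0.8na$. So at least $n/9$ vertices have at most $0.9a$ neighbors in $T$, and none of them lies in $U$. Among them, the number of degree at least $a$ is at most
\[
\eps^2n+W(R\setminus U)/f(a)\le\eps^2n+0.0105|U|\le n/50.
\]
Thus at least $n/12$ of them have degree less than $a$. Let $U_2$ consist of $\lceil|U|/12\rceil$ such vertices, and choose $U_1\subseteq U$ of the same size. Apply Lemma \ref{lem:response} to $T$ and $U_1\cup U_2$, with $\xi=\one_T$ and $L=2a$. We have $h_v-h_w\ge0.08a$ for $v\in U_1$ and $w\in U_2$, so $|U|a\lesssim\beta+a^2$. Multiplying by $f(a)/a\le1$ and using \eqref{eq:afa}, we obtain
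\[
W\le5|U|f(a)\lesssim\beta+af(a)\lesssim\beta.\tag*{\qed}
\]

\subsection{Proof of Theorem \ref{thm:general}}
Put $s=|S|$ and $R=V\setminus S$. By Theorem \ref{thm:small} we may assume $s\ge1$. Let $F$ be the subgraph induced by $S$ together with $s$ vertices that have the most neighbors in $S$. Then
\begin{equation}\label{eq:F}
|V(F)|\le2s\quad\text{and}\quad|E(F)|\ge3s^2/8.
\end{equation}
Since $G$ is $f$-sparse, $F$ has at most $(2s)^3/f(s)$ triangles. By Corollary \ref{cor:dense}, there is an absolute constant $K\ge100$ such that
\begin{equation}\label{eq:S}
sf(s)\lesssim\beta,\qquad\text{and}\qquad s^2\lesssim\beta\ \text{ if }f(s)\ge K.
\end{equation}

We now prove the first inequality of the theorem. If $s>n/16$, it follows from $nf(n)\lesssim sf(s)$. So assume $s\le n/16$. Write $d_R(v)=|N(v)\cap R|$, $M_v=S\setminus N(v)$ and $q_v=|M_v|$. The graph $G[R]$ has maximum degree at most $3n/4\le4|R|/5$, so the proof of Theorem \ref{thm:small} gives
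\begin{equation}\label{eq:inR}
\sum_{v\in R}f(d_R(v))\lesssim\beta.
\end{equation}
For $v\in R$ we have $|N(v)\triangle S|=d_R(v)+q_v$. It therefore remains to prove
\begin{equation}\label{eq:goal}
\sum_{v\in R}f(q_v)\lesssim\beta.
\end{equation}

Each vertex of $S$ lies in at most $n/4$ of the sets $M_v$. So a class of vertices with a common neighborhood either has $q_v=0$ throughout or has size at most $n/4$. Lemma \ref{lem:twins} now gives
\begin{equation}\label{eq:plus}
|\{v\in R:q_v>0\}|\lesssim\beta.
\end{equation}
This proves \eqref{eq:goal} when $f(s)<K$. Assume from now on that $f(s)\ge K$, so that $s^2\lesssim\beta$. Define
\[
R_0=\{v\in R:q_v\le s/3\},\qquad R_1=\{v\in R:q_v\le2s/5\}.
\]
Since $\sum_vq_v\le ns/4$, we have $|R_0|\ge3n/16$ and $|R_1|\ge5n/16$. The next two claims give \eqref{eq:goal}.

\begin{claim}
We have $\sum_{v\in R\setminus R_1}f(q_v)\lesssim\beta$.
\end{claim}
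\begin{proof}
Let $J=\{v\in R:d_R(v)>s\}$. Then $|J|f(s)\lesssim\beta$ by \eqref{eq:inR}. Since $f(q_v)\le f(s)$, we may assume $|J|<n/16$, and it suffices to show that $R_2=R\setminus(R_1\cup J)$ satisfies $|R_2|s\lesssim\beta$. Suppose $R_2\ne\emptyset$. As $|R_0\setminus J|\ge n/8$, we can choose $U_1\subseteq R_0\setminus J$ and $U_2\subseteq R_2$, both of size $\lceil|R_2|/8\rceil$. Apply Lemma \ref{lem:response} to $S$ and $U_1\cup U_2$, with $\xi=\one_S$ and $L=s$. We have $h_v-h_w\ge s/15$ for $v\in U_1$ and $w\in U_2$. Hence $|R_2|s\lesssim\beta+s^2\lesssim\beta$.
\end{proof}

\begin{claim}
We have $\sum_{v\in R_1}f(q_v)\lesssim\beta$.
\end{claim}
\begin{proof}
Suppose that $v\in R_1$ has $x$ distinct neighbors in $R_1$, where $1\le x\le s/2$. Each of them is adjacent to at least $s/5$ vertices of $N(v)\cap S$, a set of size between $x$ and $s$. Adding to them a random $x$-subset of $N(v)\cap S$, we find $2x$ neighbors of $v$ that span at least $x^2/5$ edges. Hence $f(2x)\le20$. For $x=\lfloor s/2\rfloor$ this would give $f(s)\le40<K$. So $L=\max\{1,\Delta(G[R_1])\}$ satisfies $L\le s/2$ and $f(L)\le20$. Put $\rho(q)=\min\{\sqrt q,q/L\}$. By \eqref{eq:adm} and $f(q)\le\sqrt q$,
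\begin{equation}\label{eq:rho}
f(q)\le20+20\rho(q).
\end{equation}

Let $\xi$ consist of independent uniform signs on $S$ and zeros elsewhere, and let $h=A\xi$. Then $h_v-h_w$ is a sum of $r=|M_v\triangle M_w|$ independent signs. By the Paley--Zygmund inequality, $(h_v-h_w)^2\ge r/2$ with probability at least $1/12$. Now $\rho(q)$ is nondecreasing and $\rho(q)/q$ is nonincreasing. Thus, if $q_v>0$,
\[
\E\phi_L(h_v-h_w)\ge\frac{\rho(r)}{24}\ge\frac{|M_v\setminus M_w|}{24q_v}\,\rho(q_v).
\]
Moreover, $\sum_{w\in R_1}|M_v\setminus M_w|\ge q_v(|R_1|-n/4)\ge q_v|R_1|/5$. Taking expectations in Lemma \ref{lem:response}, applied to $S$ and $R_1$, gives $\sum_{v\in R_1}\rho(q_v)\lesssim\beta+s^2\lesssim\beta$. The claim follows from \eqref{eq:plus} and \eqref{eq:rho}.
\end{proof}

This proves the first inequality, for every value of $s$. For the second, note that $f(d(v))\le f(|N(v)\triangle S|)+f(s)$ for $v\in R$, and that $sf(n)\le nf(s)$. Hence
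\begin{equation}\label{eq:use}
\sum_vf(d(v))\lesssim\beta+nf(|S|).
\end{equation}
Finally, $\sum_{v\in V}q_v\ge(n-\Delta)s$ and $f(q_v)\ge q_vf(s)/s$. Therefore
\[
(n-\Delta)f(s)\le\sum_{v\in V}f(q_v)\le sf(s)+\sum_{v\in R}f(|N(v)\triangle S|)\lesssim\beta.
\]
Together with \eqref{eq:use}, this gives the second inequality.\qed

\section{Bisections of $C_{2k}$-free graphs}\label{sec:even}
\begin{proof}[Proof of Theorem \ref{thm:main}]
No neighborhood contains a path on $2k-1$ vertices, so any $x$ vertices with a common neighbor span at most $kx$ edges. Hence $G$ is $f$-sparse for the admissible function
\[
f(x)=\max\{1,\min\{\sqrt x,x/k\}\}\qquad(x\ge1).
\]
Any two vertices of $S=\{v:d(v)\ge3n/4\}$ have at least $n/2$ common neighbors. If $|S|>4k$, we could greedily join $k$ vertices of $S$ into a cycle of length $2k$. So $f(|S|)\le4$.

Suppose that $\omega$ vertices have the same neighborhood. This neighborhood has at least $k$ vertices and $G$ is $K_{k,k}$-free, so $\omega<k$ and $n\ge\omega+k$. Thus $\omega\le n/2$, and Lemma \ref{lem:twins} gives $n\le10\beta$. Now \eqref{eq:use} yields $\sum_vf(d(v))\lesssim\beta$, which is the lower bound.

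For the converse, recall that every cut has size at most $m/2+|\lambda|n/4$, where $\lambda$ is the least eigenvalue of $A$. If $d\le k^2$, put $j=\lceil d/k\rceil$ and take the collinearity graph of a $(j,k+1)$-geometry of girth greater than $4k$. It is $jk$-regular, and it is $C_{2k}$-free because $k+1<2k$. Adding $j$ times the identity to $A$ gives a Gram matrix, so $|\lambda|\le j\le2d/k$. If $d>k^2$, take a random $d$-regular graph of large even order. It has girth greater than $2k$ with probability bounded away from zero \cite{Bo}, and $|\lambda|\le2\sqrt{d-1}+1$ with probability tending to one \cite{Fr}.
\end{proof}

To recover Theorem \ref{thm:HLZ}, note that a subgraph of minimum degree $D$ has at most $2m/D$ vertices. The Bondy--Simonovits bound then shows that a $C_{2k}$-free graph has degeneracy $O_k(m^{1/(k+1)})$. By \eqref{eq:degen}, $\sum_v\sqrt{d(v)}=\Omega_k(m^{(2k+1)/(2k+2)})$.

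\section{Bisections of $K_{s,t}$-free graphs}
\subsection{Proof of Theorem \ref{thm:Kst}}
Here constants may depend on $s$ and $t$. Neighborhoods in $G$ are $K_{s-1,t}$-free, so $G$ is $f$-sparse for $f(x)=\max\{1,x^\tau/C\}$ with a suitable $C\ge1$. The K\H ov\'ari--S\'os--Tur\'an bound, applied to the graph $F$ in \eqref{eq:F}, gives $|S|=O(1)$. By the degree condition, at most $t-1$ vertices have the same neighborhood, and $G$ has an edge. Hence $n/t\le n-\omega\le5\beta$ by Lemma \ref{lem:twins}. Now \eqref{eq:use} gives $\sum_vd(v)^\tau\lesssim\beta$. The degeneracy of $G$ is $O(m^{(s-1)/(2s-1)})$, so the bounds in terms of $m$ follow from \eqref{eq:degen}.\qed

\subsection{Proof of Theorem \ref{thm:counter}}
We first build a graph $G_0$ on \emph{points} and \emph{blocks}, in which the edges among the points penalize any attempt to exploit the signs of the blocks. We then glue many copies of $G_0$ along a small set of vertices. Let $z$ be a large integer, and put
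\[
q=z^7,\qquad j=\theta=z^8,\qquad r=z^{11},\qquad d=z^{17},\qquad\kappa=z^{-3}.
\]
Note that $\kappa jr=\theta^2$, $dq=\theta^3$ and $\theta=d^{8/17}$.

Let $X_0$ be a $(j,r)$-geometry of girth greater than $100$. We use its standard mod $2$ homology cover $X$. This has vertex set $V(X_0)\times\F_2^{E(X_0)}$, and $(u,a)$ is joined to $(w,a+\one_{uw})$ for every edge $uw$ of $X_0$. It is again a $(j,r)$-geometry of girth greater than $100$. Let $N$ be its number of points, and call $u$ the \emph{projection} of $(u,a)$. A set of points is \emph{connected} if it is connected under collinearity.

Take $d$ independent uniformly random $q$-colorings of the points of $X_0$. Points of $X$ inherit the colors of their projections. Independently, form a graph $F$ on the points of $X$ by joining each collinear pair with probability $\kappa$. Discard a point of $X$ if one of the following holds.
\begin{itemize}
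\item[(a)] Its projection lies in a connected set of $50$ points of $X_0$ that is monochromatic in $3$ of the colorings.
\item[(b)] Its projection lies in a connected set of $4$ points of $X_0$ that is monochromatic in $50$ of the colorings.
\item[(c)] It lies in a set $Y$ of $50$ points of a line $\ell$ such that the number of common $F$-neighbors of $Y$ on $\ell$, plus the number of colorings in which $Y$ is monochromatic, is at least $4$.
\end{itemize}
For a given point, these events have probability at most a constant times
\[
(jr)^{49}d^3q^{-147}=z^{-47},\qquad(jr)^3d^{50}q^{-150}=z^{-143},\qquad jr^{49}(r\kappa^{50}+dq^{-49})^4=O(z^{-9}),
\]
respectively.

For a vector $x$ with entries in $\{-1,0,1\}$ indexed by the points, write $x(Y)=\sum_{v\in Y}x_v$. The sum $\sum_{uv\in E(F)}x_ux_v$ has mean $\frac\kappa2(\sum_\ell x(\ell)^2-j\|x\|_2^2)$ and variance at most $N\theta^2/2$. By Bernstein's inequality, it falls $2N\theta$ below its mean with probability at most $e^{-2N}$. There are $3^N$ vectors $x$. So we can fix an outcome in which the set $P$ of surviving points has size at least $N/2$ and, for all $x$,
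\begin{equation}\label{eq:quasi}
-\sum_{uv\in E(F)}x_ux_v\le3N\theta-\frac\kappa2\sum_\ell x(\ell)^2.
\end{equation}

A \emph{block of type $i$} is a maximal connected subset of $P$ that is monochromatic in the $i$th coloring. Let $\mathcal B$ be the set of all blocks, where blocks of different types count as distinct. Each point of $P$ lies in exactly $d$ blocks, and each line meets at most $dq$ blocks.

\begin{claim}\label{cl:blocks}
Any $3$ blocks share fewer than $50$ points, and any $50$ blocks share at most $3$ points. A block that does not contain $y\in P$ meets at most one line through $y$.
\end{claim}
\begin{proof}
Suppose that $(u,a)$ and $(v,a')$ lie in a block $B$, and follow a walk between them through lines and points of $B$. This shows that $a+a'$, viewed as a set of edges of $X_0$, has two properties. Its set of odd-degree vertices is $\{u\}\triangle\{v\}$, and every point incident with it lies in the projection of $B$.

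Consider at least three blocks through $(u,a)$. They have distinct types. Let $X'$ be the subgraph of $X_0$ induced by all lines and by the points that lie in the projection of each of these blocks. By (a), every component of $X'$ has fewer than $50$ points, so $X'$ is a forest. If there are $50$ blocks, then by (b) every component has at most $3$ points. For any common point $(v,a')$ of the blocks, the edge set $a+a'$ lies in the forest $X'$, so it is the unique path from $u$ to $v$ (empty if $u=v$). Thus $v$ lies in the component of $u$ and determines $a'$. This proves the first sentence.

Now let $y=(u,a)\in P$, and let a block $B$ contain points $y_1,y_2\ne y$ on different lines through $y$. Write $y_i=(u_i,a+\one_{u\ell_i}+\one_{u_i\ell_i})$, where $\ell_1\ne\ell_2$ and $u_i\neq u$. The sum of the second coordinates contains the edge $u\ell_1$, so $u$ lies in the projection of $B$. Hence $y$ has the color of $B$. Being collinear with $y_1$, it belongs to $B$.
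\end{proof}

Let $G_0$ be obtained from $F[P]$ by adding a vertex for each block, joined to the points of that block.

\begin{claim}
The graph $G_0$ is $K_{4,100}$-free.
\end{claim}
\begin{proof}
Suppose that $I$ and $J$ are the sides of a copy, with $|I|=4$. No two blocks are adjacent, so by Claim \ref{cl:blocks} the set $J$ contains fewer than $50$ blocks. Thus it contains a set $Y$ of $50$ points. By Claim \ref{cl:blocks} again, $I$ contains at most two blocks, and hence at least two points. Every $4$-cycle of $F$ lies within a line, so $Y$ and the points of $I$ all lie on one line. The blocks in $I$ contain $Y$ and have distinct types. So $Y$ was discarded by (c), a contradiction.
\end{proof}

\begin{claim}\label{cl:form}
There is a positive semidefinite quadratic form $\Phi$ on $\mathbb R^{\mathcal B}$, of trace at most $N\theta$, such that for all $x\in\{\pm1\}^P$ and $\xi\in\mathbb R^{\mathcal B}$,
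\[
-\sum_{uv\in E(F[P])}x_ux_v-\sum_{B\in\mathcal B}\xi_Bx(B)\le4N\theta+\Phi(\xi).
\]
\end{claim}
\begin{proof}
Extend $x$ by zero. Let $\Xi_\ell$ be the sum of $\xi_B$ over the blocks that meet the line $\ell$. For $v\in P$, let $\Psi_v$ be the sum of $\xi_B$ over the blocks that miss $v$ but meet a line through $v$. These sums have at most $dq$ and $jdq$ terms, respectively. By Claim \ref{cl:blocks}, $\sum_{\ell\ni v}\Xi_\ell=j\sum_{B\ni v}\xi_B+\Psi_v$. Therefore
\[
\sum_B\xi_Bx(B)=\frac1j\sum_\ell\Xi_\ell\,x(\ell)-\frac1j\sum_{v\in P}\Psi_vx_v.
\]
Now use \eqref{eq:quasi} together with
\[
-\frac\kappa2x(\ell)^2-\frac{\Xi_\ell\,x(\ell)}j\le\frac{\Xi_\ell^2}{2\kappa j^2},\qquad\frac{|\Psi_v|}j\le\frac\theta2+\frac{\Psi_v^2}{2\theta j^2}.
\]
This gives the inequality with $\Phi=\sum_\ell\Xi_\ell^2/(2\kappa j^2)+\sum_v\Psi_v^2/(2\theta j^2)$. There are $Nj/r$ lines, so the trace of $\Phi$ is at most $Ndq/(2\kappa jr)+Ndq/(2\theta j)=N\theta$.
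\end{proof}

Let $p$ be a sufficiently large prime. Choose distinct labels $\lambda_B\in\F_p$ such that the ratios $(\lambda_{B''}-\lambda_B)/(\lambda_{B'}-\lambda_B)$ are distinct for distinct ordered triples of distinct blocks. Random labels work, since each requirement says that a nonzero polynomial of degree at most two does not vanish. Call the elements of $\F_p$ \emph{hubs}. For every $(\alpha,\gamma)\in\F_p\times\F_p^*$, take a copy of $G_0$ and identify each of its blocks $B$ with the hub $\alpha+\gamma\lambda_B$. Let $G$ be the resulting graph.

By the choice of labels, any three hubs belong to at most one common copy of $G_0$. In a $K_{4,100}$ in $G$, one side contains no hub. The other side contains a point or three hubs, so the first side lies in one copy of $P$. Then the whole $K_{4,100}$ lies in one copy of $G_0$, which is impossible. We have $n=p+p(p-1)|P|$, and each hub has degree $(p-1)d|P|$. So for large $p$, all degrees lie between $d$ and $n/2$.

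Consider a bisection, given by signs $x$ on the points and $\xi$ on the hubs. Let $\mu$ be the average of $\xi$, and define $\xi^{\alpha,\gamma}_B=\xi(\alpha+\gamma\lambda_B)-\mu$. Each point is adjacent to exactly $d$ hubs, and $|\sum_vx_v|\le p+1$. Summing Claim \ref{cl:form} over the copies gives
\[
2b(G)\le d(p+1)+4p^2N\theta+\sum_{(\alpha,\gamma)\in\F_p^2}\Phi(\xi^{\alpha,\gamma})
\]
for an optimal bisection; the added terms with $\gamma=0$ are nonnegative. For uniform $(\alpha,\gamma)\in\F_p^2$, the coordinates of $\xi^{\alpha,\gamma}$ are pairwise independent, with mean $0$ and variance at most $1$. So the last sum is at most $p^2N\theta$. Hence $b(G)=O(n\theta)=O(nd^{8/17})$.\qed

\section{Bisections of graphs without odd cycles of a given length}
\begin{proof}[Proof of Theorem \ref{thm:odd}]
Here constants may depend on $H$. The graph $G$ is $f$-sparse for $f(x)=\max\{1,\sqrt x/C\}$ with a suitable $C\ge1$. Use the notation $S,s,R,d_R,q_v$ from the proof of Theorem \ref{thm:general}. That proof gives
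\[
s^{3/2}+\sum_{v\in R}\sqrt{d_R(v)}+\sum_{v\in R}\sqrt{q_v}\lesssim\beta.
\]
Also $s^2\lesssim\beta$ by \eqref{eq:S}, because $f(s)<K$ forces $s=O(1)$. Let $D$ be the degeneracy of $G[R]$. Lemma \ref{lem:core}, applied to an induced subgraph of $G[R]$ of minimum degree $D$, gives $D^2\lesssim\beta+\sum_{v\in R}\sqrt{d_R(v)}\lesssim\beta$. By \eqref{eq:degen},
\[
m^*(G)\le e(S)+e(R)+\sum_{v\in R}q_v\le\sqrt s\,s^{3/2}+\sqrt D\sum_{v\in R}\sqrt{d_R(v)}+\sqrt s\sum_{v\in R}\sqrt{q_v}\lesssim\beta^{5/4}.
\]

For optimality, let $M$ consist of $a=4^i$ rows of a Hadamard matrix of order $N=8^i$. Let $G$ be the bipartite graph that joins a row to the columns in which it has entry $1$. It is $H$-free if $H$ is not bipartite. Any two rows have neighborhoods that differ in $N/2$ columns. Every partition of $V$ into two sets keeps at least $a/2-1$ disjoint pairs of rows together, so $m^*(G)\ge(a/2-1)N/2=\Omega(32^i)$. Let an optimal bisection have signs $x$ on the rows and $y$ on the columns. Then $|\sum y|\le a+1$, and
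\[
4b(G)=-\Big(\sum x\Big)\Big(\sum y\Big)-x^{\mathsf T}My\le a(a+1)+N\sqrt a=O(16^i).
\]
Since $16=32^{4/5}$, the exponent cannot be improved.
\end{proof}

\section{Concluding remarks}
Theorem \ref{thm:main} settles Problem \ref{prob} up to an absolute constant. It does not raise the exponent $(2k+1)/(2k+2)$ in terms of $m$ alone. That exponent is optimal for $k\in\{2,3,5\}$. For other $k$, Theorem \ref{thm:main} and \eqref{eq:degen} show that any improvement in the order of the Bondy--Simonovits bound would improve Theorem \ref{thm:HLZ} as well.

Theorems \ref{thm:Kst} and \ref{thm:counter} decide whether Shearer's bound holds for bisections of $K_{s,t}$-free graphs of large minimum degree, except for the finitely many pairs with $4\le s\le t<100$. We have not optimized the constants $100$ and $8/17$, and the case $K_{4,4}$ remains open. For $s\ge4$ we do not determine the optimal exponent of $m$. For large $s$, the cut bounds of Janzer, Tomon and Yip \cite{JTY} and of Yip \cite{Yip} have larger exponents than Theorem \ref{thm:Kst}, and it would be interesting to extend them to bisections.

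\begin{thebibliography}{99}
\small
\bibitem{AS} A. A. Ageev and M. I. Sviridenko, Pipage rounding: a new method of constructing algorithms with proven performance guarantee, \emph{J. Comb. Optim.} 8 (2004), 307--328.
\bibitem{Al} N. Alon, Bipartite subgraphs, \emph{Combinatorica} 16 (1996), 301--311.
\bibitem{AKS} N. Alon, M. Krivelevich and B. Sudakov, MaxCut in $H$-free graphs, \emph{Combin. Probab. Comput.} 14 (2005), 629--647.
\bibitem{Bo} B. Bollob\'as, A probabilistic proof of an asymptotic formula for the number of labelled regular graphs, \emph{European J. Combin.} 1 (1980), 311--316.
\bibitem{BS} B. Bollob\'as and A. D. Scott, Problems and results on judicious partitions, \emph{Random Structures Algorithms} 21 (2002), 414--430.
\bibitem{BoS} J. A. Bondy and M. Simonovits, Cycles of even length in graphs, \emph{J. Combin. Theory Ser. B} 16 (1974), 97--105.
\bibitem{Br} A. Z. Broder, On the resemblance and containment of documents, in \emph{Compression and Complexity of Sequences}, IEEE, 1997, 21--29.
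\bibitem{CKL} C. Carlson, A. Kolla, R. Li, N. Mani, B. Sudakov and L. Trevisan, Lower bounds for Max-Cut in $H$-free graphs via semidefinite programming, \emph{SIAM J. Discrete Math.} 35 (2021), 1557--1568.
\bibitem{DHLZ} J. Deng, J. Hou, S. Lin and Q. Zeng, MaxCut in graphs with sparse neighborhoods, arXiv:2307.09309.
\bibitem{Ed} C. S. Edwards, Some extremal properties of bipartite subgraphs, \emph{Canad. J. Math.} 25 (1973), 475--485.
\bibitem{EG} P. Erd\H os and T. Gallai, On maximal paths and circuits of graphs, \emph{Acta Math. Acad. Sci. Hungar.} 10 (1959), 337--356.
\bibitem{FHY} G. Fan, J. Hou and X. Yu, Bisections of graphs without short cycles, \emph{Combin. Probab. Comput.} 27 (2018), 44--59.
\bibitem{Fr} J. Friedman, A proof of Alon's second eigenvalue conjecture and related problems, \emph{Mem. Amer. Math. Soc.} 195 (2008), no. 910.
\bibitem{FLSUW} Z. F\"uredi, F. Lazebnik, \'A. Seress, V. A. Ustimenko and A. J. Woldar, Graphs of prescribed girth and bi-degree, \emph{J. Combin. Theory Ser. B} 64 (1995), 228--239.
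\bibitem{GJS} S. Glock, O. Janzer and B. Sudakov, New results for MaxCut in $H$-free graphs, \emph{J. Lond. Math. Soc.} 108 (2023), 441--481.
\bibitem{HLZ} J. Hou, S. Lin and Q. Zeng, Max-Bisections of graphs without even cycles, arXiv:2505.21694.
\bibitem{HW} J. Hou and S. Wu, On bisections of graphs without complete bipartite graphs, \emph{J. Graph Theory} 98 (2021), 630--641.
\bibitem{HWZ} J. Hou, S. Wu and Y. Zhong, Max-Bisections of graphs without perfect matching, arXiv:2411.11013.
\bibitem{JTY} O. Janzer, I. Tomon and F. Yip, Tight bounds for positive discrepancy via eigenvalues, arXiv:2609.37961.
\bibitem{KST} T. K\H ov\'ari, V. T. S\'os and P. Tur\'an, On a problem of K. Zarankiewicz, \emph{Colloq. Math.} 3 (1954), 50--57.
\bibitem{LZ} J. Lin and Q. Zeng, Maximum bisections of graphs without short even cycles, \emph{J. Combin. Theory Ser. A} 180 (2021), 105404.
\bibitem{RT} P. Raghavendra and N. Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, arXiv:1110.1064.
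\bibitem{Sh} J. B. Shearer, A note on bipartite subgraphs of triangle-free graphs, \emph{Random Structures Algorithms} 3 (1992), 223--226.
\bibitem{Yip} F. Yip, Lower bounds for the magnitude of the minimum eigenvalue of graphs with applications to MaxCut and Chowla's cosine problem, arXiv:2610.01657.
\end{thebibliography}
\end{document}
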